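\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\newcommand{\Tam}{\operatorname{Tam}_{\nu}(\delta)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cP}{\mathcal{P}}

\title{The alt $\nu$-associahedron from a corner rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos proved that the Hasse diagram of an alt $\nu$-Tamari lattice is dual to a
regular triangulation and to a coherent fine mixed subdivision, and that it is the edge
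graph of a complex cut out by tropical hyperplanes. We give a short, self-contained proof
that starts from the definition of the lattice on paths. A path is read as a list of
instructions for erasing the rows and columns of an array. Running the instructions
forwards produces a simplex, and running them backwards produces its supporting
hyperplane. No counting, volume argument or prior theory of $\nu$-trees is needed. The
canonical area coordinates and their relation to Loday's associahedron follow in a few
lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The associahedron is a polytope whose graph records the rotations of plane binary trees,
that is, the covering relations of the Tamari lattice. Its best known realization has the
integer coordinates found by Loday~\cite{Loday}; see~\cite{PSZ} for its history.
Ceballos~\cite{Ceballos} recently recovered this realization as one member of a large
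family of polytopal complexes. This paper gives a simpler proof of his main theorem.

The idea is already visible in the classical case. Take the triangular array of points
$(i,k)$ with $0\le i\le k\le n+1$, and a Dyck path with $n+1$ north steps. Mark the
rightmost point of the bottom row. If the first step of the path is east, erase the column
of the marked point; if it is north, erase its row. Repeat with what is left of the array
and of the path. For the path $NNENEE$, the points are marked in the following order.
\[
\begin{matrix}
7&6&\cdot&5\\
\cdot&4&3&\\
\cdot&2&&\\
1&&&
\end{matrix}
\]
The marked points are the nodes of a binary tree, rooted at the top left. They also index
the vertices of a simplex in a product of two simplices. Putting the lines back one at a
time, we can solve for the hyperplane through the lifted simplex and check that it is
supporting, using one inequality for each unmarked point. The same procedure works for the
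generalizations of the Tamari lattice that we now recall.

Questions on diagonal harmonics led to the $m$-Tamari lattices~\cite{BPR}, and then to the
$\nu$-Tamari lattices of Pr\'eville-Ratelle and Viennot~\cite{PRV}, whose elements are the
lattice paths weakly above a path $\nu$. Ceballos, Padrol and Sarmiento~\cite{CPS19}
realized these geometrically in three ways. Ceballos and Chenevi\`ere~\cite{CC} defined
the alt $\nu$-Tamari lattices $\Tam$, which interpolate between the $\nu$-Tamari lattice
and the containment order on the same paths. The main result of~\cite{Ceballos} extends
the three realizations to all of them.

\begin{theorem}[{\cite[Theorem~1.1]{Ceballos}; Theorem~\ref{thm:tri},
Corollary~\ref{cor:mixed} and Corollary~\ref{cor:trop} below}]\label{thm:main}
For every lattice path $\nu$ from $(0,0)$ to $(a,b)$ and every increment vector $\delta$
for $\nu$, the Hasse diagram of $\Tam$ is isomorphic to each of the following:
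\begin{enumerate}
\item the dual graph of a regular triangulation of a subpolytope of
$\Delta_a\times\Delta_b$;
\item the dual graph of a coherent fine mixed subdivision of a generalized permutahedron,
which can be taken in $\R^a$ or in $\R^b$;
\item the edge graph of the complex of bounded cells of a tropical hyperplane arrangement,
which can be taken in $\TP^a$ or in $\TP^b$.
\end{enumerate}
\end{theorem}

We also obtain the refinements given in~\cite{Ceballos}: the triangulation is flag, the
height functions that induce it are characterized, and the three face posets are
described.

The proof in~\cite{Ceballos} first replaces paths by trees. For this it imports
from~\cite{CC,CPS20} the isomorphism between the two rotation orders, the description of
the covering relations, and the fact that trees differing in one node are related by a
rotation. It then shows that every tree gives a simplex of the triangulation by counting.
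The count uses a permutation of the columns, the unimodularity of
$\Delta_a\times\Delta_b$, and the staircase triangulation. A later and more general
approach treats $\Tam$ as a framing lattice~\cite{vBC} and realizes it
tropically~\cite{FCvB}. It rests on the description by trees and on the triangulation
theorem of Danilov, Karzanov and Koshevoy~\cite{DKK}.

The proof given here uses none of these results. It rests on four one-paragraph lemmas,
of which the last three concern the erasing procedure, and it assumes only basic facts
about faces of polyhedra. Even that the marked points are pairwise compatible is never
checked combinatorially: it follows from the supporting hyperplane.

Several ingredients have earlier sources. The set of marked points is the image of the
path under the right flushing map of~\cite{CPS20,CC}, and Lemmas~\ref{lem:cover}
and~\ref{lem:rotation} reprove facts from~\cite{CC}. Erasing a row or a column at a corner
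is the north-west corner rule for transportation problems. Its optimality under
inequalities such as~\eqref{eq:nc} is due to Hoffman~\cite{Hoffman}; see~\cite{AHS} for
incomplete arrays and~\cite{CJ} for its use with the staircase triangulation.
Lemmas~\ref{lem:forward} and~\ref{lem:backward} adapt that classical argument. Parts (2)
and (3) are deduced from (1), as in~\cite{CPS19,Ceballos}, by the Cayley trick~\cite{HRS}
and by tropical duality~\cite{DS,FR}, and we include the short arguments. Our contribution
is the observation that right flushing is a corner rule whose runs are the $\nu$-paths,
and that this alone proves the theorem.

\section{The alt $\nu$-Tamari lattice}

\subsection{The lattice on paths}

Fix a path $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_b}$ from $(0,0)$ to $(a,b)$, where $E$
and $N$ denote unit east and north steps. A \emph{$\nu$-path} is a path of such steps from
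$(0,0)$ to $(a,b)$ whose lattice points $(m,k)$ all satisfy $m\le\nu_0+\dots+\nu_k$. Fix
also an \emph{increment vector} $\delta=(\delta_1,\dots,\delta_b)$, that is, integers with
$0\le\delta_k\le\nu_k$. The \emph{altitude} of $(m,k)$ is $\delta_1+\dots+\delta_k-m$.

A \emph{valley} of a $\nu$-path $\mu$ is a point $p=(m,k)$ entered by an east step and
left by a north step. Let $Y$ be the shortest nonempty subpath of $\mu$ that starts at $p$
and ends at the altitude of $p$. It exists because north steps do not lower the altitude,
east steps lower it by one, and $(a,b)$ has altitude at most that of $p$, as
$a-m\ge\nu_{k+1}+\dots+\nu_b\ge\delta_{k+1}+\dots+\delta_b$. All interior lattice points
of $Y$ have greater altitude than $p$.

\begin{definition}[\cite{CC}]
The \emph{$\delta$-rotation} at $p$ replaces $\mu=XEYZ$ by $\mu'=XYEZ$. The
\emph{alt $\nu$-Tamari lattice} $\Tam$ is the set of $\nu$-paths, ordered by the reflexive
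transitive closure of $\delta$-rotations.
\end{definition}

The lattice property, proved in~\cite{CC}, plays no role in what follows.

\begin{lemma}[Cf.~\cite{CC}]\label{lem:cover}
The covering relations of $\Tam$ are the $\delta$-rotations.
\end{lemma}

\begin{proof}
Let $\alpha_j(\mu)$ be the altitude of the last point of $\mu$ at height $j$. The rotation
$\mu\to\mu'$ at a valley of height $k$ adds $1$ to $\alpha_j$ for $j$ in the interval
$[k,l)$ and fixes the other $\alpha_j$, where $l$ is the least $j>k$ with
$\alpha_j(\mu)\le\alpha_k(\mu)$. So the closure is a partial order, and each of its covers
is a rotation. Conversely, in any sequence of rotations leading from $\mu$ to $\mu'$, the
intervals partition $[k,l)$. The rotation whose interval starts at $k$ is applied to a
path $\lambda$ with $\alpha_j(\lambda)\ge\alpha_j(\mu)>\alpha_k(\mu)=\alpha_k(\lambda)$
for $k<j<l$. Its interval is therefore all of $[k,l)$, and the sequence has length one.
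\end{proof}

\subsection{The corner rule}

Let $I_b=\{0,\dots,a\}$, and obtain $I_{k-1}$ from $I_k$ by deleting the $\delta_k$
largest and the $\nu_k-\delta_k$ smallest elements. These are nested intervals with
$|I_k|=\nu_0+\dots+\nu_k+1$. The \emph{stack set} of $(\delta,\nu)$ is
\[
U=\{(i,k):0\le k\le b,\ i\in I_k\}.
\]
The point $(i,k)$ lies in column $i$ and row $k$. Rows are numbered from the bottom, so
our row $k$ is row $b-k$ of~\cite{Ceballos}. A \emph{line} is a row or a column.

\begin{definition}
Follow a $\nu$-path $\mu$ while keeping a set $V$, initially equal to $U$. The
\emph{corner} of $V$ is the rightmost point of its bottom row. An east step erases from
$V$ the column of the corner, and a north step erases the row of the corner. Let $T(\mu)$
be the set of corners seen at the lattice points of $\mu$.
\end{definition}

On arrival at $(m,k)$, we have erased the rows below $k$ and $m$ columns, all belonging
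to~$I_k$. Row $k$ thus has $\nu_0+\dots+\nu_k+1-m$ points left, and this number is positive
exactly when $(m,k)$ is allowed on a $\nu$-path. So the rule is well defined. Column $0$
is never erased, since that would empty row $k$, and the rule ends with $V=\{(0,b)\}$.

Every step erases the current corner, so $|T(\mu)|=a+b+1$. The set $T(\mu)$ has as many
points in row $k$ as $\mu$ has at height $k$, so it determines $\mu$. Finally,
\begin{equation}\label{eq:later}
\text{a line that is not erased by the end of a step contains a later corner,}
\end{equation}
because it is either erased by a later step or contains $(0,b)$.

\begin{example}
Let $\nu=ENEEN$ and $\delta=(1,0)$. Here are the corners, in order of appearance, for the
path $ENEEN$ and for its rotation $NEEEN$ at the first valley.
\[
\begin{matrix}
6&\cdot&\cdot&\cdot\\
5&4&\cdot&3\\
&2&1&
\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}
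6&\cdot&\cdot&\cdot\\
5&4&3&2\\
&\cdot&1&
\end{matrix}
\]
The two sets differ only in that $(1,0)$ is replaced by $(2,1)$.
\end{example}

\begin{lemma}[Cf.~\cite{CPS20,CC}]\label{lem:rotation}
If $\mu'$ is the $\delta$-rotation of $\mu$ at $p$, then $T(\mu')$ contains every point of
$T(\mu)$ except the corner seen at $p$.
\end{lemma}

\begin{proof}
View the bottom row of $V$ as a list of column numbers. The north step to height $j$ adds
$\delta_j$ numbers on the right and $\nu_j-\delta_j$ on the left, and an east step removes
the rightmost number. Write $\mu=XEYZ$, where $Y$ runs from height $k$ to height $l$. The
altitude gained since the start of $Y$ is positive at its interior points and zero at its
end. It therefore counts the numbers that $Y$ has added on the right and not yet removed.
Hence, in both $\mu$ and $\mu'$, the subpath $Y$ erases exactly the columns that it adds
on the right, and sees the same sequence $W$ of corners at its interior points. If $c'<c$
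are the two rightmost numbers at the end of $X$, then the corners from there to the start
of $Z$ are
\[
(c,k),\ (c',k),\ W,\ (c',l)\quad\text{for }\mu,
\qquad\qquad
(c,k),\ W,\ (c,l),\ (c',l)\quad\text{for }\mu'.
\]
Both paths start $Z$ with the same set $V$. So $(c',k)$ is replaced by $(c,l)$, and
nothing else changes.
\end{proof}

\section{The $U$-Tamari complex}

Two points $(i,k)$ and $(c,j)$ of $U$ are \emph{incompatible} if $i<c$, $k<j$ and
$(c,k)\in U$. As the rows are nested intervals, the whole rectangle that they span then
lies in $U$. A subset of $U$ is \emph{compatible} if it contains no incompatible pair. In
the language of~\cite{Ceballos}, the compatible sets form the \emph{$U$-Tamari complex},
and the maximal ones are the \emph{$U$-trees}. Note that
\begin{equation}\label{eq:hook}
\text{a point of $V$ left of the corner and a point of $V$ above the corner are
incompatible,}
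\end{equation}
where ``left of'' and ``above'' refer to the row and the column of the corner.

\begin{lemma}\label{lem:forward}
Every compatible set $C$ is contained in $T(\mu)$ for some $\nu$-path $\mu$.
\end{lemma}

\begin{proof}
We choose the steps of $\mu$ so that no point of $C$ is erased unless it is the current
corner. Suppose we have reached $(m,k)\ne(a,b)$. If $k<b$ and $C\cap V$ has no point left
of the corner, step north. Otherwise step east. In this second case either $k=b$ and
$m<a$, or $C\cap V$ has a point left of the corner. Either way the bottom row has at least
two points, so the step is allowed. Moreover, $C\cap V$ has no point above the corner,
trivially if $k=b$ and by~\eqref{eq:hook} if $k<b$. The only point that is never erased is
the final corner, so $C\subseteq T(\mu)$.
\end{proof}

\section{Geometric realizations}

\subsection{Triangulation of the polytope $S_U$}

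Identify $(i,k)$ with the vertex $(e_i,e_k)$ of
$\Delta_a\times\Delta_b\subseteq\R^{a+1}\times\R^{b+1}$, and let $S_A$ be the convex hull
of a set $A\subseteq U$. An affine function on $\Delta_a\times\Delta_b$ has the form
$f(i,k)=x_i+y_k$, and it determines $(x,y)$ once we require $y_b=0$. Given a height
function $h\colon U\to\R$, put
\[
Q=\{f\text{ affine}: f\ge h\text{ on }U\}\subseteq\R^{a+b+1}.
\]
The \emph{tight set} of $f\in Q$ is the set of points of $U$ where $f=h$. The
\emph{regular subdivision} $S_U^h$ is the projection of the upper faces of $S_U$ lifted
by $h$. In other words, its cells are the polytopes $S_A$ for which $A$ is a tight set. A
cell is \emph{interior} if it is not contained in the relative boundary of the subdivided
polytope.

\begin{definition}[\cite{CPS19,Ceballos}]
The function $h$ is \emph{non-crossing} if every incompatible pair $(i,k),(c,j)$ satisfies
\begin{equation}\label{eq:nc}
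h(c,k)+h(i,j)>h(i,k)+h(c,j).
\end{equation}
\end{definition}

For example, the \emph{canonical height function} $h(i,k)=i(b-k)$ is non-crossing, since
the two sides of~\eqref{eq:nc} differ by $(c-i)(j-k)$. For any affine $f$, the terms
$x_i,x_c,y_k,y_j$ cancel when we rewrite~\eqref{eq:nc} in terms of the \emph{slack}
$s=f-h$. So~\eqref{eq:nc} is equivalent to
\begin{equation}\label{eq:slack}
s(i,k)+s(c,j)>s(c,k)+s(i,j).
\end{equation}

\begin{lemma}\label{lem:backward}
For every $\nu$-path $\mu$, exactly one affine function $f$ agrees with $h$ on $T(\mu)$.
If $h$ is non-crossing, then $f>h$ on $U\setminus T(\mu)$.
\end{lemma}

\begin{proof}
Undo the steps of $\mu$, starting from $V=\{(0,b)\}$ with $y_b=0$ and $x_0=h(0,b)$.
Undoing a step restores one line through the corner $(c,k)$. This brings one new unknown,
$x_c$ or $y_k$, and the equation $x_c+y_k=h(c,k)$ determines it. The first claim follows.

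For the second, we show by the same induction that $s>0$ on $V\setminus T(\mu)$. Take any
point of $V$ on the restored line, other than $(c,k)$. By~\eqref{eq:later}, the other line
through $(c,k)$ contains a later corner. In some order, these two points are $(i,k)$ and
$(c,j)$, and they are incompatible by~\eqref{eq:hook}. The point $(i,j)$ was already in
$V$ before the line was restored, so $s(i,j)\ge0$. Since $s(c,k)=0$,
inequality~\eqref{eq:slack} gives $s(i,k)+s(c,j)>0$. The slack is zero at the later
corner, so it is positive at the chosen point.
\end{proof}

\begin{theorem}[{Cf.~\cite[Section~4.1]{Ceballos}}]\label{thm:tri}
The cells of $S_U^h$ are exactly the $S_A$ with $A$ compatible if and only if $h$ is
non-crossing. In that case $S_U^h$ is a flag triangulation of dimension $a+b$, its maximal
simplices are the $S_{T(\mu)}$, and its dual graph is the Hasse diagram of $\Tam$.
\end{theorem}

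\begin{proof}
Let $h$ be non-crossing. By~\eqref{eq:slack}, a nonnegative slack cannot vanish at both
points of an incompatible pair. So every tight set is compatible, and by
Lemma~\ref{lem:forward} every compatible set lies in some $T(\mu)$. By
Lemma~\ref{lem:backward}, each $T(\mu)$ is a tight set and an affine basis of
$\Delta_a\times\Delta_b$. Thus the maximal cells are the simplices $S_{T(\mu)}$, and their
faces are given by the compatible sets. Compatibility is a condition on pairs, so the
triangulation is flag.

By Lemma~\ref{lem:rotation}, paths related by a rotation give adjacent simplices.
Conversely, suppose that $T(\mu)$ and $T(\mu')$ differ in a single point. Where the two
paths first part, at height $k$, say that $\mu$ goes east and $\mu'$ goes north. Each
further east step of $\mu$ at height $k$ leads to a corner outside $T(\mu')$. So there is
just one such step. It ends at a valley $p$, and the corner at $p$ is the point of
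$T(\mu)\setminus T(\mu')$. If $\mu''$ is the rotation of $\mu$ at $p$, then
$T(\mu'')\supseteq T(\mu)\cap T(\mu')$ by Lemma~\ref{lem:rotation}. A simplex of
codimension one lies in at most two maximal simplices, so $\mu''=\mu'$. By
Lemma~\ref{lem:cover}, the dual graph is the Hasse diagram.

Finally, let $h$ be any height function whose tight sets are the compatible sets. If
$(i,k),(c,j)$ are incompatible, then $\{(c,k),(i,j)\}$ is compatible, so it is the tight
set of some $f\in Q$. The slack of $f$ satisfies~\eqref{eq:slack}, which
gives~\eqref{eq:nc}.
\end{proof}

\begin{remark}
It follows that the sets $T(\mu)$ are exactly the $U$-trees, and that two of them differ
in one point exactly when the paths are related by a rotation. So the description of
$\Tam$ by trees is a consequence of the proof.
\end{remark}

From now on $h$ is non-crossing. If $A$ misses a line, then $S_A$ lies in the proper face
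of $S_U$ where the corresponding coordinate vanishes. Hence \emph{every interior simplex
meets all rows and all columns}.

\subsection{Fine mixed subdivision of the polytope $\cP_U$}

For a set $A\subseteq U$ that meets every column, put
\[
\cP_A=\sum_{i=0}^a\conv\{e_k:(i,k)\in A\}\subseteq\R^{b+1}.
\]
As a Minkowski sum of faces of a standard simplex, $\cP_U$ is a generalized
permutahedron~\cite{Postnikov}. It lies in the hyperplane of coordinate sum $a+1$, a copy
of $\R^b$. Lift the vertex $e_k$ of its $i$th summand to height $h(i,k)$. The upper faces
of the sum of the lifted summands project to the \emph{coherent mixed subdivision} induced
by $h$. This subdivision is \emph{fine} if, in each cell, the summands are simplices whose
dimensions add up to the dimension of the cell.

\begin{corollary}[{Cf.~\cite[Section~4.2]{Ceballos}}]\label{cor:mixed}
The coherent mixed subdivision of $\cP_U$ induced by $h$ is fine. Its cells are the
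$\cP_A$ with $A$ compatible and meeting every column, ordered by inclusion of the sets
$A$. Its interior cells correspond to the interior simplices of $S_U^h$, and its dual
graph is the Hasse diagram of $\Tam$.
\end{corollary}

\begin{proof}
Let $L$ be the affine subspace of $\R^{a+1}\times\R^{b+1}$ on which the first $a+1$
coordinates equal $1/(a+1)$. A convex combination of points of $U$ lies in $L$ exactly
when each column has total weight $1/(a+1)$. So $S_A\cap L$ is empty if $A$ misses a
column. Otherwise it is a copy of $\cP_A$ scaled by $1/(a+1)$, and $L$ meets the relative
interior of $S_A$. The same computation applies to the lifted polytopes. Slicing $S_U^h$
by $L$ therefore gives the coherent mixed subdivision. Because $L$ meets the relative
interiors of $S_U$ and of all the simplices that it intersects, slicing preserves
inclusions among these simplices and the property of being interior.

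For compatible $A$, the weights are coordinates on the simplex $S_A$, and they are subject
to $a+1$ independent equations on the slice. Hence $\dim\cP_A=|A|-(a+1)$, which is the sum
of the dimensions of the summands. So the subdivision is fine, and slicing preserves
codimension. The interior cells of codimension $0$ and $1$, which make up the dual graph,
are thus the same as for $S_U^h$.
\end{proof}

Slicing in the other factor exchanges the roles of rows and columns and gives the
realization in $\R^a$.

\subsection{Tropical hyperplanes and the $U$-associahedron}

We work in the finite part $\R^{b+1}/\R(1,\dots,1)$ of $\TP^b$, identified with $\R^b$ by
setting $y_b=0$. Column $i$ defines a possibly degenerate tropical hyperplane
\[
H_i=\Bigl\{y:\ \min_{k\,:\,(i,k)\in U}\bigl(y_k-h(i,k)\bigr)
\text{ is attained at least twice}\Bigr\}.
\]
The \emph{type} of $y$ is the set of all $(i,k)\in U$ such that $k$ attains the $i$th
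minimum. For each type $A$, the arrangement $H_0,\dots,H_a$ has a closed cell $g(A)$,
consisting of the points whose type contains $A$. The complex of bounded cells is the
\emph{$U$-associahedron}, or \emph{alt $\nu$-associahedron}, of~\cite{Ceballos}.

\begin{corollary}[{Cf.~\cite[Section~5]{Ceballos}}]\label{cor:trop}
The map $S_A\mapsto g(A)$ is an inclusion-reversing bijection from the interior simplices
of $S_U^h$ to the cells of the $U$-associahedron, and $\dim g(A)=a+b+1-|A|$. In
particular, the edge graph of the $U$-associahedron is the Hasse diagram of $\Tam$.
\end{corollary}

\begin{proof}
The nonempty faces of $Q$ are the sets $Q_A=\{f\in Q:f=h\text{ on }A\}$, one for each
tight set $A$, with inclusions reversed. As $A$ is affinely independent,
$\dim Q_A=a+b+1-|A|$. The face $Q_A$ is unbounded exactly when some nonzero affine
function is nonnegative on $U$ and zero on $A$, that is, when $S_A$ is not interior.

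Now $(x,y)\in Q$ means that $x_i\ge\max_k\bigl(h(i,k)-y_k\bigr)$ for each $i$, and
equality holds exactly when the tight set meets column $i$. So the types are the tight
sets that meet every column. For such a set $A$, the projection $(x,y)\mapsto y$ is an
affine bijection from $Q_A$ to $g(A)$, with inverse given by $x_i=h(i,k)-y_k$ for
$(i,k)\in A$. Interior simplices meet every column, so the projection identifies the
bounded faces of $Q$ with the bounded cells of the arrangement. The last claim follows
from Theorem~\ref{thm:tri}.
\end{proof}

Projecting to $x$ modulo $(1,\dots,1)$ gives, in the same way, the realization by $b+1$
tropical hyperplanes in $\TP^a$. This completes the proof of Theorem~\ref{thm:main}.

\section{The canonical realization}

The vertex $y=g(T(\mu))$ has already been computed in the proof of
Lemma~\ref{lem:backward}. For the canonical height function $h(i,k)=i(b-k)$, subtracting
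the equations of two points in one column gives
\begin{equation}\label{eq:column}
y_k-y_l=c\,(l-k)\qquad\text{whenever }(c,k),(c,l)\in T(\mu).
\end{equation}

For $k<b$, the leftmost point of $T(\mu)$ in row $k$ is a corner followed by a north step.
By~\eqref{eq:later}, there is a point of $T(\mu)$ above it. Let $R_k$ be the path that
starts at this leftmost point, goes up to the next point of $T(\mu)$, goes left to the
leftmost point of $T(\mu)$ in that row, and so on until it reaches the root $(0,b)$. Let
$\area(R_k)$ be the number of unit boxes between $R_k$ and column $0$, and put
$\area(R_b)=0$.

\begin{corollary}[{\cite[Section~6]{Ceballos}}]
For the canonical height function, the vertex of the $U$-associahedron corresponding to
$\mu$ has coordinates $y_k=\area(R_k)$.
\end{corollary}

\begin{proof}
If $R_k$ begins by going from $(c,k)$ to $(c,l)$, then $\area(R_k)=c(l-k)+\area(R_l)$.
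By~\eqref{eq:column}, the numbers $y_k$ satisfy the same recursion, and $y_b=0$.
\end{proof}

\section{Recovering Loday's associahedron}

Let $\nu=(NE)^{n+1}$ and $\delta=(1,\dots,1)$, so that $U=\{(i,k):0\le i\le k\le n+1\}$.
Given a plane binary tree with leaves $0,\dots,n+1$, represent each node by the pair
$(i,k)$ formed by its first and last leaves. The intervals $[i,k]$ are nested or disjoint,
so we obtain a compatible set with $2n+3$ points, which must be some $T(\mu)$. This
assignment is injective, and hence bijective, as both families are counted by the same
Catalan number. Loday's coordinate $\ell_m$ is the product of the numbers of leaves in the
two subtrees of the node that separates leaf $m-1$ from leaf $m$.

\begin{corollary}[{\cite[Section~7]{Ceballos}}]
The canonical coordinates of a binary tree are $y_m=\sum_{t=1}^m(\ell_t-t)$.
\end{corollary}

\begin{proof}
The node $(i,k)$ that separates $m-1$ from $m$ has children $(i,m-1)$ and $(m,k)$, so
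$\ell_m=(m-i)(k-m+1)$. The leaf $(m,m)$ also belongs to the tree.
Applying~\eqref{eq:column} in columns $m$ and $i$ gives
\[
y_m-y_{m-1}=m(k-m)-i(k-m+1)=\ell_m-m.
\]
Applying it to $(0,0)$ and $(0,n+1)$ gives $y_0=0$.
\end{proof}

\end{document}
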